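\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sC{\mathscr{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\oS{\overline{S}}
\newcommand\uS{\underline{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The infinity-Laplacian porous medium equation]{Comparison principles and non-uniqueness for the porous medium equation driven by the infinity-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
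We study the Cauchy problem for $\rho_t=\Delta_\infty\rho^m$, where $m>1$ and $\Delta_\infty$ is the normalized infinity-Laplacian on $\RR^d$, with non-negative initial data that may vanish. Portilheiro and V\'azquez constructed a maximal viscosity solution but left its uniqueness open. We show that the answer depends on $m$. When $1<m<4-\sqrt5$, we prove a comparison principle and a H\"older stability estimate in every dimension, for all bounded, uniformly continuous data and with no condition on their zero sets. When $m$ is large and $d\geq2$, we construct a continuous, compactly supported datum with two distinct solutions. For every $m>1$, we obtain a minimal solution and a generic uniqueness theorem.
\end{abstract}

\subjclass[2020]{Primary 35A02, 35B51, 35K65; secondary 35B27, 35D40}
\keywords{Comparison principles, boundary-degenerate operators, infinity-Laplacian, porous medium equation, non-uniqueness, viscosity solutions}
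\maketitle
\tableofcontents

\section{Introduction}

Uniqueness for the porous medium equation, $\rho_t=\Delta\rho^m$ with $m>1$, is a consequence of its divergence structure \cite{V}. The viscosity theories of Caffarelli and V\'azquez \cite{CV} and of Br\"andle and V\'azquez \cite{BV} also rest on that structure, since they identify a viscosity solution with the weak solution. For non-variational equations of porous medium type there is now a regularity theory \cite{CS,Y}, but there is no weak solution to refer to. The general comparison theorems of \cite{CIL} do not apply either, because the diffusion coefficient depends on the unknown and vanishes along the free boundary.

Portilheiro and V\'azquez \cite{PV} introduced a basic equation of this kind,
\begin{equation}\label{eq:density}
\rho_t=\Delta_\infty\rho^m,\qquad \Delta_\infty u:=|Du|^{-2}\langle D^2u\,Du,Du\rangle,
\end{equation}
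in which diffusion acts only along the gradient. With $k:=m-1$, the \emph{pressure} $u=\frac mk\rho^k$ obeys
\begin{equation}\label{eq:P}
u_t=ku\,\Delta_\infty u+|Du|^2.
\end{equation}
They proved uniqueness for strictly positive data, and for a Dirichlet problem on certain star-shaped domains with data having non-zero normal derivative. For general non-negative data they constructed a \emph{maximal} solution and determined its large-time behavior, while pointing out that they had no complete comparison result for the Cauchy problem \cite[\S 1.2]{PV}. To our knowledge it has remained unknown, for every $m>1$ and $d\geq2$, whether a continuous, compactly supported datum determines the solution.

In this article we show that uniqueness is false in general, but true for an explicit range of exponents. The proofs have three ingredients:
\begin{enumerate}
\item A perturbation which forces a subsolution to touch a supersolution only where the subsolution is positive;
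\item An explicit supersolution for the linearization of \eqref{eq:P} about an arbitrary positive solution, with bounds that survive as its infimum tends to zero; and
\item A periodic datum for which the large-time average defined by \eqref{eq:density} violates Jensen's inequality.
\end{enumerate}

\subsection{Motivation from one-dimensional solutions}
The linearization of \eqref{eq:P} about the traveling wave $(x+t)_+$, written in the variable $s=x+t>0$, is the boundary-degenerate equation
\[
h_t=ks\,h_{ss}+h_s;
\]
compare \cite{DH}. The function $s^{-\nu}$, with $\nu>0$, is a supersolution exactly when $k(1+\nu)\leq1$. For $m<2$ there is therefore a barrier that blows up at the free boundary and limits the influence of perturbations located near it. In \S\ref{sec:small} we find such a barrier without knowing anything about the shape of the free boundary.

In dimension one, a positive periodic density $\rho_0$ converges under \eqref{eq:density} to its average. If this average exceeds $1$, then so does the average of $\rho_0^q$, for every $q>1$. In \S\ref{sec:large} we show that the corresponding statement about large-time limits fails in dimension two when $m$ is large, and that repeating this failure on infinitely many scales destroys uniqueness.

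\subsection{Viscosity solutions of the Cauchy problem}
For a symmetric matrix $X$ and $p\neq0$, set $H^\pm(p,X):=|p|^{-2}\langle Xp,p\rangle$. Let $H^+(0,X)$ and $H^-(0,X)$ be the largest and smallest eigenvalues of $X$.

\begin{defn}[Subsolutions and supersolutions]\label{defn:visc}
Let $\Omega\subset\RR^d$ be open, and let $u\geq0$ be bounded and continuous on the closure of $\Omega\times(0,T)$. We call $u$ a \emph{subsolution} if, for smooth $\varphi$,
\[
\varphi_t\leq kuH^+(D\varphi,D^2\varphi)+|D\varphi|^2
\]
at every local maximum of $u-\varphi$ in $\Omega\times(0,T)$. We call $u$ a \emph{supersolution} if the reverse inequality, with $H^-$, holds at every local minimum, and a \emph{solution} if it is both. Unless stated otherwise, $\Omega=\RR^d$ and $T=\infty$.
\end{defn}

In \cite{PV}, the supersolution condition on $\{u=0\}$ is expressed through barriers. Appendix \ref{sec:equiv} shows that the two definitions agree. We write $\sC$ for the set of bounded, uniformly continuous, non-negative functions on $\RR^d$.

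\subsection{Summary of main results}
We begin with a result that holds for all exponents. The maximal solution in it is the one constructed in \cite{PV}.

\begin{thm}[Minimal and maximal solutions]\label{thm:extremal}
Let $m>1$ and $g\in\sC$. There are uniformly continuous solutions, $\uS_tg$ and $\oS_tg$, with initial value $g$, such that every subsolution with $u(\cdot,0)\leq g$ obeys $u(\cdot,t)\leq\oS_tg$ and every supersolution with $v(\cdot,0)\geq g$ obeys $v(\cdot,t)\geq\uS_tg$. If $g_j\in\sC$ and $g_j\to g$ uniformly, then, pointwise,
\begin{equation}\label{eq:semicont}
\uS_tg\leq\liminf_{j\to\infty}\uS_tg_j\leq\limsup_{j\to\infty}\oS_tg_j\leq\oS_tg.
\end{equation}
\end{thm}

Our two main theorems address the question of whether $\uS_tg=\oS_tg$.

\begin{thm}[Comparison and stability for small exponents]\label{thm:small}
Let $d\geq1$ and $1<m<4-\sqrt5$. There are $\gamma\in(0,1)$ and $C>0$, depending only on $m$, with the following property. Let $g_1,g_2\in\sC$ and $\delta:=\sup(g_1-g_2)_+$. If $u$ is a subsolution with $u(\cdot,0)\leq g_1$ and $v$ is a supersolution with $v(\cdot,0)\geq g_2$, then, for all $x\in\RR^d$ and $T>0$,
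\begin{equation}\label{eq:stability}
\frac1T\int_0^T\bigl(u^{1+\gamma}-v^{1+\gamma}\bigr)_+(x,t)\,dt\leq C\delta^\gamma(\delta+\sup g_2).
\end{equation}
In particular, $g_1\leq g_2$ implies $u\leq v$, and every $g\in\sC$ is the initial value of exactly one solution.
\end{thm}

\begin{thm}[Non-uniqueness for large exponents]\label{thm:large}
There is a number $m_*$ such that, for every $m\geq m_*$ and $d\geq2$, some compactly supported $g\in\sC$ obeys $\uS_tg\neq\oS_tg$ for some $t>0$.
\end{thm}

\begin{rmk}[Intermediate exponents]
We do not decide uniqueness for all data when $4-\sqrt5\leq m<m_*$. We do not claim that $4-\sqrt5\approx1.76$ is optimal, and we have not computed $m_*$.
\end{rmk}

\subsection{Applications to generic data and to the Dirichlet problem}
For every exponent, non-uniqueness is exceptional in the following sense.

\begin{cor}[Generic uniqueness]\label{cor:generic}
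Let $m>1$ and $g\in\sC$. For all but countably many $\tau>0$, there is exactly one solution with initial value $(g-\tau)_+$.
\end{cor}

Theorem \ref{thm:large} does not depend on behavior at spatial infinity.

\begin{cor}[Non-uniqueness for the Dirichlet problem]\label{cor:Dirichlet}
Let $m\geq m_*$, $d\geq2$, and $0<T<\infty$, and let $\Omega\subset\RR^d$ be a bounded domain. There are two distinct solutions on $\Omega\times(0,T)$ that have the same initial value and vanish on $\partial\Omega\times[0,T]$.
\end{cor}

\subsection{Relation to other methods}
For linear operators whose diffusion vanishes to first order on the boundary, Feehan \cite{F} moves a boundary maximum into the interior by a perturbation whose second-order cost is absorbed by the drift. Section \ref{subsec:perturb} uses this balance within the doubling method of \cite{CIL}, with a time derivative in place of the drift. Our regularized equation is a variant of those in \cite{JK,PV}. Two factors of our barrier are the quantities estimated by B\'enilan and Crandall \cite{BC} and by Aronson and B\'enilan \cite{AB}.

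Non-uniqueness is known for $u_t=u\Delta u-\lambda|Du|^2$ with $\lambda\geq0$ \cite{BDU}. There the gradient term has the opposite sign and the phenomenon occurs in dimension one, where \eqref{eq:P} is well posed. Our example combines a multiplicative cascade, of the kind studied in \cite{KP}, with iterated homogenization. The latter was used by Nadirashvili \cite{N}, for coefficients rather than data, to prove non-uniqueness for linear elliptic equations.

\subsection{Outline}
Section \ref{sec:separated} treats comparison for separated data and proves Theorem \ref{thm:extremal} and Corollary \ref{cor:generic}. Theorem \ref{thm:small} is proved in \S\ref{sec:small}. Theorem \ref{thm:large} and Corollary \ref{cor:Dirichlet} are proved in \S\ref{sec:large}, which is independent of \S\ref{sec:small}.

\subsection{Notation and conventions}
Repeated indices are summed, and $s_+:=\max\{s,0\}$. Since $H^+$ and $-H^-$ are upper semicontinuous, bounded, locally uniform limits of solutions are solutions. Subsolutions and supersolutions are preserved by translations and by the scalings
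\begin{equation}\label{eq:scaling}
u\mapsto\lambda u(Nx,\lambda N^2t),\qquad\lambda,N>0.
\end{equation}

\section{Comparison principles for separated data}\label{sec:separated}
Throughout this section, $m>1$ is arbitrary. In \S\ref{subsec:perturb} we prove a two-point comparison principle and draw its consequences. In \S\ref{subsec:reg} we introduce smooth approximations, and in \S\ref{subsec:extremal} we construct the extremal solutions.

\subsection{Moving a contact point into the positivity set}\label{subsec:perturb}
Let $u$ be a subsolution and $v$ a supersolution on $\Omega\times(0,T)$, with $T<\infty$, and set
\[
\Sigma:=\bigl(\bar\Omega\times\bar\Omega\times\{0\}\bigr)\cup\bigl(\partial(\Omega\times\Omega)\times[0,T]\bigr).
\]

\begin{lem}[Two-point comparison]\label{lem:twopoint}
Let $\Psi(s,t)\geq0$ be $C^2$ on $[0,\infty)\times[0,T]$, convex and non-decreasing in $s$, with $\Psi\to\infty$ uniformly as $s\to\infty$, and
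\[
\Psi_t\geq k\Psi\Psi_{ss}.
\]
Assume one of the following:
\begin{enumerate}
\item[(a)] $\Psi_s=0$ on $[0,s_0]\times[0,T]$ for some $s_0>0$;
\item[(b)] $u=v$, and this function is uniformly continuous.
\end{enumerate}
If $u(x,t)-v(y,t)\leq\Psi(|x-y|,t)$ on $\Sigma$, then the same inequality holds on $\bar\Omega\times\bar\Omega\times[0,T]$.
\end{lem}

\begin{proof}
Suppose not. Choose $s_1$ so that $\Psi>\sup u$ for $s\geq s_1$, and let $K:=k\max_{s\leq s_1}\Psi_{ss}$. For $\eta\in(0,1]$, set
\begin{gather*}
\pi(x,t):=e^{Kt}\Bigl(\frac1{T-t}+\eta\sqrt{1+|x|^2}\Bigr),\\
\sigma:=\sup\frac{u(x,t)-v(y,t)-\Psi(|x-y|,t)}{\pi(x,t)}.
\end{gather*}
Then $\sigma_0\leq\sigma\leq T\sup u$, with $\sigma_0>0$ independent of $\eta$. The supremum is attained at a point of $\Omega\times\Omega\times(0,T)$ with $|x-y|<s_1$. At this point $u-v-\Psi-\sigma\pi$ has maximum value zero, so $u-v\geq\sigma_0/T$ and
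\begin{equation}\label{eq:timegain}
\Psi_t+\sigma\pi_t\geq k\Psi_{ss}(\Psi+\sigma\pi)+\sigma T^{-2}\geq k\Psi_{ss}(u-v)+\sigma_0T^{-2}.
\end{equation}
In case (b), $|x-y|$ is bounded away from zero uniformly in $\eta$. In both cases, therefore, the gradient $p$ and Hessian $B$ of $z\mapsto\Psi(|z|,t)$ at $z=x-y$ exist and remain bounded.

Fix $\nu>0$. By the parabolic theorem on sums \cite[Theorem 8.3]{CIL}, there are jets
\[
(\tau,p+\sigma D\pi,X+\sigma D^2\pi)\in\overline{\mathcal P}^{2,+}u(x,t),\qquad(\tau',p,X')\in\overline{\mathcal P}^{2,-}v(y,t),
\]
with $\tau-\tau'=\Psi_t+\sigma\pi_t$, with $X,X'$ bounded in terms of $\nu$ and $|B|$, and with
\begin{equation}\label{eq:matrix}
\langle X\xi,\xi\rangle-\langle X'\xi',\xi'\rangle\leq\bigl\langle(B+2\nu B^2)(\xi-\xi'),\xi-\xi'\bigr\rangle,\qquad\xi,\xi'\in\RR^d.
\end{equation}
Subtract the two viscosity inequalities and use \eqref{eq:timegain}. Let $\eta\to0$ along a sequence on which $x-y$, $t$, $X$, $X'$, and the values of $u$ and $v$ converge. Keeping the same symbols for the limits, we have $u\geq v\geq0$ and
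\[
k\Psi_{ss}(u-v)+\sigma_0T^{-2}\leq kuH^+(p,X)-kvH^-(p,X').
\]
If $p=0$, then $B=0$, by (a) or by convexity and monotonicity of $\Psi$. Thus $X\leq0\leq X'$ and the right-hand side is non-positive, which is impossible. If $p\neq0$, put $e:=p/|p|$ and use \eqref{eq:matrix} with $\xi=\sqrt u\,e$ and $\xi'=\sqrt v\,e$. Since $Be=\Psi_{ss}e$ and $(\sqrt u-\sqrt v)^2\leq u-v$, we obtain
\[
\sigma_0T^{-2}\leq2\nu k^{-1}K^2\sup u.
\]
This is false for small $\nu$.
\end{proof}

\begin{prop}[Comparison for separated data]\label{prop:separated}
Suppose that, for some $r>0$, we have $u(x,t)\leq v(y,t)$ whenever $(x,y,t)\in\Sigma$ and $|x-y|\leq r$. Then $u\leq v$ on $\bar\Omega\times[0,T]$.
\end{prop}

\begin{proof}
Let $c:=r/(4T)$. Fix a smooth, bounded function $\zeta\not\equiv0$ that vanishes on $(-\infty,0]$ and obeys $0\leq\zeta'\leq1/c$. For $\eps>0$, define $h$ by
\[
h'=\log h+\eps\zeta,\qquad h=1\ \text{ on }(-\infty,0].
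\]
Then $h'\geq0$ and $0\leq hh''\leq h'+\eps h/c$. Hence
\[
\Psi(s,t):=\frac ck\,e^{t-T}\,\eps\,h\Bigl(\frac{s-r/2+ct}\eps\Bigr)
\]
obeys $\Psi_t\geq k\Psi\Psi_{ss}$, and $\Psi_s=0$ for $s\leq r/4$.

Since $\log h\geq(h-1)/2$ for $1\leq h\leq2$, the function $h$ reaches the value $2$ at a point of size $O(\log(1/\eps))$. From there on it dominates the solution of $y'=\log y$ that starts at $2$, which grows superlinearly. Thus $\eps h(r/(2\eps))\to\infty$ as $\eps\to0$, and so $\Psi\geq\sup u$ for $s\geq r$ when $\eps$ is small. Lemma \ref{lem:twopoint} (a) gives $u\leq v+c\eps/k$, and we let $\eps\to0$.
\end{proof}

We record two consequences for $\Omega=\RR^d$ and $g\in\sC$. By uniform continuity of $g$, for real numbers $\tau<\tau'$,
\begin{equation}\label{eq:shift}
u(\cdot,0)\leq(g+\tau)_+\ \text{ and }\ v(\cdot,0)\geq(g+\tau')_+\quad\Longrightarrow\quad u\leq v.
\end{equation}
If $\inf g>0$, we may compare $u$ with $\lambda v(x,\lambda t)$ and let $\lambda\downarrow1$. This gives the comparison principle for positive data (compare \cite[\S 3]{PV}),
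\begin{equation}\label{eq:positive}
u(\cdot,0)\leq g\leq v(\cdot,0)\ \text{ and }\ \inf g>0\quad\Longrightarrow\quad u\leq v.
\end{equation}

\begin{lem}[Local variation in time]\label{lem:local}
Let $u$ be a solution with $u\leq M$ on $\bar B_r(x_0)\times[t_0,t_1]$, and set $C_0:=(2k+4)M^2/r^2$. Then, for $t_0\leq t\leq t_1$,
\[
\min_{\bar B_r(x_0)}u(\cdot,t_0)-C_0(t-t_0)\leq u(x_0,t)\leq\max_{\bar B_r(x_0)}u(\cdot,t_0)+C_0(t-t_0).
\]
\end{lem}

\begin{proof}
Let $\varphi:=M|x-x_0|^2/r^2+C_0(t-t_0)+\eta/(t_1-t)$, with $\eta>0$. By Definition \ref{defn:visc}, $u-\varphi$ has no interior maximum and $u+\varphi$ has no interior minimum. Examine the parabolic boundary and let $\eta\to0$.
\end{proof}

Letting $r\to\infty$, we see that a solution stays between the infimum and supremum of its initial value. Lemma \ref{lem:twopoint} (b), with $\Psi=\eps+Ls$, shows that a bound $|g(x)-g(y)|\leq\eps+L|x-y|$ is preserved in time. With Lemma \ref{lem:local}, this gives the following.

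\begin{cor}[Equicontinuity]\label{cor:equi}
Suppose that a solution with initial value $g\in\sC$ is uniformly continuous on $\RR^d\times[0,T]$ for each $T$. Then it has a modulus of continuity on $\RR^d\times[0,\infty)$ that depends only on $k$, $\sup g$, and the modulus of $g$.
\end{cor}

\subsection{A regularized equation}\label{subsec:reg}
For small $\eps>0$, choose a smooth $\omega:[0,\infty)\to[0,1]$ with $\omega=0$ near $0$, $\omega=1$ on $[\eps,\infty)$, and $0\leq s\omega'(s)\leq\eps$. This is possible because $1/s$ is not integrable at $0$. Set
\[
a(p):=\eps I+\omega(|p|)\frac{p\otimes p}{|p|^2}+\frac{1-\omega(|p|)}d\,I,
\]
and consider
\begin{equation}\label{eq:reg}
u_t=ku\,a^{ij}(Du)u_{ij}+|Du|^2,\qquad u(\cdot,0)=g.
\end{equation}
Here $g$ and all its derivatives are bounded, and $\inf g>0$. We use the classical theory of uniformly parabolic quasilinear equations \cite[Chapter VI]{LSU}, \cite[Chapter XII]{L}. It provides a solution with $\inf g\leq u\leq\sup g$ and bounded derivatives of all orders, which persists as long as $Du$ is bounded and depends smoothly on parameters in the datum. Write
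\begin{gather*}
Y:=|Du|^2,\qquad R:=a^{ij}u_{ij},\qquad Q:=a^{ij}u_{il}u_{jl},\qquad E:=a^{ij}_{p_l}u_lu_{ij},\\
P:=\partial_t-ku\,a^{ij}\partial_{ij}-\bigl(2u_l+ku\,a^{ij}_{p_l}u_{ij}\bigr)\partial_l.
\end{gather*}
Then $u_t=kuR+Y$, and the linearization of \eqref{eq:reg} is $P-kR$. For fixed $\eps$ the coefficients of $P$ are bounded, so the weak maximum principle holds for bounded functions. Differentiation gives
\begin{equation}\label{eq:identities}
Pu=-Y-kuE,\qquad Pu_t=kRu_t,\qquad PY=2kRY-2kuQ.
\end{equation}
Since $a\geq\eps I$, $\tr a=1+d\eps$, and $s\omega'\leq\eps$, we have
\begin{equation}\label{eq:CS}
Q\geq\eps|D^2u|^2,\qquad R^2\leq(1+d\eps)Q,\qquad|E|\leq\eps|D^2u|.
\end{equation}
Treating the cases $|Du|\geq\eps$ and $|Du|<\eps$ separately, we also find
\begin{equation}\label{eq:almost1d}
|2RY-u_iY_i|+|a^{ij}u_iY_j-u_iY_i|\leq C(d)\,\eps(1+Y)|D^2u|.
\end{equation}

\begin{lem}[Uniform bounds]\label{lem:bounds}
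Given $T>0$, there are $\eps_0$ and $C$, depending only on $k,d,T$ and on bounds for $1/\inf g$ and $\|g\|_{C^2}$, such that for $\eps<\eps_0$ the solution of \eqref{eq:reg} exists on $[0,T]$ and obeys $|Du|+|u_t|+|R|\leq C$.
\end{lem}

\begin{proof}
By \eqref{eq:identities}--\eqref{eq:almost1d},
\[
PY-ku_iY_i\leq C\eps(1+Y)|D^2u|-2ku\eps|D^2u|^2\leq C\eps(1+Y)^2.
\]
For small $\eps$, this bounds $Y$ up to time $T$. If also $d\eps\leq1/2$, then
\[
P(kY\pm u_t)=2k^2RY-2k^2uQ\pm kR(kuR+Y)\leq-\tfrac13k^2uR^2+C|R|\leq C.
\]
This bounds $u_t$, and hence $R$.
\end{proof}

\subsection{Minimal and maximal solutions}\label{subsec:extremal}
Suppose that $(p_\eps,X_\eps)\to(p,X)$ as $\eps\to0$. Then every limit point of $\tr(a(p_\eps)X_\eps)$ lies between $H^-(p,X)$ and $H^+(p,X)$. By Lemma \ref{lem:bounds} and \eqref{eq:positive}, the solutions of \eqref{eq:reg} therefore converge locally uniformly to a solution of \eqref{eq:P} that is Lipschitz on each $\RR^d\times[0,T]$. Approximating the datum and using Corollary \ref{cor:equi}, we obtain a uniformly continuous solution for every $g\in\sC$. When $\inf g>0$ it is unique, by \eqref{eq:positive}, and we denote it by $S_tg$.

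\begin{proof}[Proof of Theorem \ref{thm:extremal}]
For $\tau\in\RR$, choose a uniformly continuous solution $u_\tau$ with initial value $(g+\tau)_+$. By \eqref{eq:shift}, $u_\tau$ is non-decreasing in $\tau$. By Corollary \ref{cor:equi},
\begin{equation}\label{eq:extremal}
\uS_tg:=\lim_{\tau\uparrow0}u_\tau(\cdot,t)\quad\text{and}\quad\oS_tg:=\lim_{\tau\downarrow0}u_\tau(\cdot,t)
\end{equation}
are uniformly continuous solutions with initial value $g$. Their extremality follows from \eqref{eq:shift}. If $\sup|g_j-g|<\tau$, then \eqref{eq:shift} places every solution with datum $g_j$ between $u_{-\tau}$ and $u_\tau$. This proves \eqref{eq:semicont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Fix $(x,t)$. By \eqref{eq:shift}, the open intervals with endpoints $\uS_t(g-\tau)_+(x)$ and $\oS_t(g-\tau)_+(x)$ are disjoint for distinct $\tau$, so at most countably many are non-empty. Now let $(x,t)$ range over a countable dense set.
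\end{proof}

\section{The comparison principle for small exponents}\label{sec:small}
We now assume that $0<k<3-\sqrt5$. In \S\ref{subsec:barrier} we construct a barrier for the linearized operator, and in \S\ref{subsec:stab} we integrate the resulting estimate along a family of data.

\subsection{A supersolution for the linearized operator}\label{subsec:barrier}
Let $u$ be as in Lemma \ref{lem:bounds}, and set $c:=k/(k+2)$. Fix $t_0>0$, independent of $\eps$, so small that $kt_0|R|\leq c/2$ at $t=0$. Write $\hat t:=t+t_0$ and
\begin{align*}
\psi&:=u+\hat tu_t=\partial_t(\hat tu),\\
Z&:=u(k\hat tR+c)=\psi-\hat tY-(1-c)u.
\end{align*}
Since $8(1-k)^2-k^3=(2-k)(k^2-6k+4)>0$, we may fix $\mu=\mu(k)$ with
\[
\mu_0:=\sqrt{k^3/8}<\mu<1-k.
\]
We put $\kappa:=2\mu/k$. In this subsection, $C$ and the smallness of $\eps$ depend only on $t_0$ and the quantities listed in Lemma \ref{lem:bounds}.

\begin{prop}[Barrier for the linearized operator]\label{prop:barrier}
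There is $\alpha=\alpha(k)>0$, with $\gamma:=\alpha(1+\kappa)<1$, such that for small $\eps$ we have $0<Z\leq\psi$ on $\RR^d\times[0,T]$, and
\[
\phi:=u^{-\alpha}\psi^{1-\alpha\kappa}(Z/\psi)^{\alpha\mu}
\]
obeys $(P-kR)\phi\geq-C\sqrt\eps\,\phi$. Moreover,
\begin{equation}\label{eq:phibounds}
\phi\leq(1-c)^{-1}u^{-\gamma}\psi,\qquad\phi(\cdot,0)\geq\tfrac c2\,g^{1-\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Set $J:=(1+d\eps)Q-R^2\geq0$, and let $\cO$ denote any quantity bounded in absolute value by $C\sqrt\eps\,(1+J)$. Since $Q\leq J+C$, it follows from \eqref{eq:CS} that
\[
\eps|D^2u|=\cO,\qquad E=\cO,\qquad Q-R^2=J+\cO.
\]
For the rest of this proof, inner products and norms of vectors are those defined by the matrix $a(Du)$. The definition of $a$ and \eqref{eq:almost1d} give
\begin{equation}\label{eq:1dO}
|Du|^2=Y+\cO,\qquad\langle DY,Du\rangle=2R|Du|^2+\cO.
\end{equation}

\setcounter{step}{0}
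\begin{step}[Positivity of $Z$]
From \eqref{eq:identities} and $k(1-c)=2c$, we compute
\begin{align}
(P-kR)\psi&=-kuE=\cO,\label{eq:Ppsi}\\
(P-kR)Z&=-Y(k\hat tR+c)+k(1-c)uR+2k\hat tuQ-ckuE\notag\\
&=(2R-Y/u)Z+2k\hat tuJ+\cO.\label{eq:PZ}
\end{align}
Because $\hat tu\geq t_0\inf g$, we have $2k\hat tuJ+\cO\geq-C\sqrt\eps$ for small $\eps$. The functions $R$ and $Y/u$ are bounded, and $Z\geq cg/2$ at $t=0$. The maximum principle therefore gives $Z\geq1/C$ for small $\eps$. Also,
\begin{equation}\label{eq:psiZ}
\psi\geq Z+(1-c)u.
\end{equation}
Thus $u$, $Z$, and $\psi$ all lie between $1/C$ and $C$.
\end{step}

\begin{step}[Reduction to a quadratic form]
Set
\[
\xi:=D\log u,\qquad b:=D\log\psi,\qquad w:=D\log(Z/\psi).
\]
For a positive function $F$ we have $P\log F=PF/F+ku|D\log F|^2$. Hence \eqref{eq:identities}, \eqref{eq:Ppsi}, and \eqref{eq:PZ} yield
\begin{align*}
P\log u&=(k-1)u|\xi|^2+\cO,\\
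P\log\psi&=kR+ku|b|^2+\cO,\\
P\log Z&=(k+2)R-u|\xi|^2+ku|b+w|^2+2k\hat tuJ/Z+\cO.
\end{align*}
Write $\log\phi=\log\psi-\alpha V$, where
\[
V:=\log u+\kappa\log\psi-\mu\log(Z/\psi),\qquad DV=\xi+\kappa b-\mu w.
\]
The terms in $PV$ that are linear in $R$ cancel, since $k\kappa=2\mu$. We obtain
\begin{align}
\frac{(P-kR)\phi}\phi&=\alpha\bigl(2ku\langle b,DV\rangle-PV\bigr)-\alpha^2ku|DV|^2+\cO\notag\\
&=\alpha u\bigl(\Gamma-\alpha k|DV|^2\bigr)+2\alpha\mu k\hat tuJ/Z+\cO,\label{eq:Pphi}
\end{align}
with
\[
\Gamma:=(1-k-\mu)|\xi|^2+2k\langle b,\xi\rangle+2\mu|b|^2+\mu k|w|^2.
\]
\end{step}

\begin{step}[Positivity of the quadratic form]
The vectors $\xi,b,w$ are not independent. Differentiate $Z=\psi-\hat tY-(1-c)u$, and use \eqref{eq:1dO} together with $2\hat tR+1-c=2Z/(ku)$. This gives
\[
\langle DZ,Du\rangle=\langle D\psi,Du\rangle-\frac{2Z}{ku}|Du|^2+\cO.
\]
After division by $uZ$,
\begin{equation}\label{eq:constraint}
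\langle w,\xi\rangle=\Bigl(\frac\psi Z-1\Bigr)\langle b,\xi\rangle-\frac2k|\xi|^2+\cO.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
2k\langle b,\xi\rangle+2\mu_0|b|^2+\mu_0k|w|^2\geq\cO.
\end{equation}
This is clear if $\langle b,\xi\rangle\geq0$. Otherwise, \eqref{eq:psiZ} and \eqref{eq:constraint} give $\langle w,\xi\rangle\leq-\frac2k|\xi|^2+\cO$, so
\[
0\leq\Bigl|w+\frac2k\xi\Bigr|^2\leq|w|^2-\frac4{k^2}|\xi|^2+\cO.
\]
Since $8\mu_0^2=k^3$, the left-hand side of \eqref{eq:claim} is then at least
\[
2k\langle b,\xi\rangle+2\mu_0|b|^2+\frac{4\mu_0}k|\xi|^2+\cO=2\mu_0\Bigl|b+\frac k{2\mu_0}\xi\Bigr|^2+\cO.
\]
This proves the claim. Consequently, if $\alpha=\alpha(k)$ is small enough, then $\gamma<1$ and
\[
\Gamma\geq(1-k-\mu)|\xi|^2+(\mu-\mu_0)\bigl(2|b|^2+k|w|^2\bigr)+\cO\geq\alpha k|DV|^2+\cO.
\]
For small $\eps$, the positive multiple of $J$ in \eqref{eq:Pphi} absorbs the part of $\cO$ that involves $J$. This leaves $(P-kR)\phi\geq-C\sqrt\eps\,\phi$.
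\end{step}

The first bound in \eqref{eq:phibounds} follows from \eqref{eq:psiZ}. The second holds because $\alpha(\kappa+\mu)<1$ and $\psi\geq Z\geq cg/2$ at $t=0$.
\end{proof}

\subsection{Stability and comparison}\label{subsec:stab}
The constants in \eqref{eq:phibounds} depend only on $k$. This allows us to pass to data that vanish.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $g\geq0$ be bounded, with bounded derivatives of all orders, and let $0<\tau_1<\tau_2$. For $\tau\in[\tau_1,\tau_2]$, let $u^\tau$ solve \eqref{eq:reg} with datum $g+\tau$. Proposition \ref{prop:barrier} applies uniformly in $\tau$. The function $\partial_\tau u^\tau$ is annihilated by $P-kR$ and equals $1$ at $t=0$, where $\phi\geq\frac c2\tau^{1-\gamma}$. By the maximum principle,
\[
\partial_\tau u^\tau\leq\tfrac2c\,\tau^{\gamma-1}e^{C\sqrt\eps\,t}\phi.
\]
For small $\eps$ the exponential is at most $2$, so \eqref{eq:phibounds} gives
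\[
\partial_\tau\bigl((u^\tau)^{1+\gamma}\bigr)\leq C(k)\,\tau^{\gamma-1}\,\partial_t(\hat tu^\tau).
\]
Integrate over $t\in[0,T]$ and $\tau\in[\tau_1,\tau_2]$. Then let $\eps$, $t_0$, and $\tau_1$ tend to zero, in that order. By \eqref{eq:extremal}, at every point of $\RR^d$,
\begin{equation}\label{eq:smoothstab}
\int_0^T\Bigl(\bigl(S_t(g+\tau_2)\bigr)^{1+\gamma}-(\oS_tg)^{1+\gamma}\Bigr)dt\leq C(k)\,T\tau_2^\gamma(\tau_2+\sup g).
\end{equation}

Given $\eta>0$, mollify $(g_2-2\eta)_+$ to obtain such a function $g$ with
\[
(g_2-3\eta)_+\leq g\leq(g_2-\eta)_+,
\]
and take $\tau_2:=\delta+3\eta$. Then $u(\cdot,t)\leq S_t(g+\tau_2)$ by \eqref{eq:positive}, and $\oS_tg\leq v(\cdot,t)$ by \eqref{eq:shift}. Letting $\eta\to0$ in \eqref{eq:smoothstab} proves \eqref{eq:stability}. When $\delta=0$, continuity gives $u\leq v$.
\end{proof}

\section{Non-uniqueness for large exponents}\label{sec:large}
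In \S\ref{subsec:cell} we construct a periodic datum that violates Jensen's inequality. In \S\ref{subsec:homog} we determine the effect of inserting it at a small scale, and in \S\ref{subsec:cascade} we iterate this operation.

\subsection{Failure of Jensen's inequality}\label{subsec:cell}

\begin{prop}[A periodic datum with reversed averages]\label{prop:cell}
There is a number $m_*$ such that, for $m\geq m_*$ and $d\geq2$, one can find a positive, continuous, periodic function $G$ on $\RR^d$ and numbers $\theta\in(0,1)$, $q>1$, and $T_0>0$ with
\[
S_t(\theta G)\geq1\geq S_t(G^q)\qquad\text{for all }t\geq T_0.
\]
\end{prop}

The datum consists of wide parallel valleys, each with a row of small bumps along its center line. Informally, the bumps spread before the valleys fill when the datum is $G$, and so they raise the large-time limit. When the datum is $G^q$ they stay frozen, and the limit is governed by the points between them.

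The proof uses only solutions $U(s,t)$ of
\begin{equation}\label{eq:1d}
U_t=kUU_{ss}+U_s^2
\end{equation}
with even, bounded, Lipschitz data having positive infimum. We recall their classical properties \cite{LSU,V}. Such a solution is smooth for $t>0$, and $\rho=U^{1/k}$ solves the uniformly parabolic equation $\rho_t=\frac km(\rho^m)_{ss}$. If the datum is $2L$-periodic, then monotonicity on $[0,L]$ is preserved, $\int_0^L\rho\,ds$ is constant, and
\begin{equation}\label{eq:limit}
U(\cdot,t)\to\Bigl(\frac1L\int_0^LU(s,0)^{1/k}\,ds\Bigr)^k\quad\text{uniformly as }t\to\infty.
\end{equation}
On $\RR^2$, the functions $U(x_2,t)$ and $U(|x-y|,t)$ are solutions of \eqref{eq:P}. Indeed, $U_{ss}$ is always an eigenvalue of their Hessians, and their gradients lie in the corresponding eigenspace.

\begin{proof}[Proof of Proposition \ref{prop:cell}]
A solution on $\RR^2$ remains one when extended trivially to $\RR^d$, so we may take $d=2$.

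\setcounter{step}{0}
\begin{step}[Choice of the profile]
For $L=2l+1$, let $f_0$ be the even, $2L$-periodic function with $f_0(s)=8\min\{1,(s-l)_+\}$ on $[0,L]$. Its average is $4$. Set
\[
\Lambda:=10\ZZ\times2L\ZZ,\qquad f(x):=f_0(x_2)+\bigl(1-\dist(x,\Lambda)\bigr)_+.
\]
Let $h_0$ and $h_1$ solve $h_t=h_{ss}$ on $\RR$ with data $f_0$ and $(1-|s|)_+$, respectively. The function $h_1(\cdot,t)$ decreases on $[0,\infty)$, has integral $1/2$ there, and tends uniformly to zero as $t\to\infty$. We may therefore fix $t_1$ and $l_0$, and then $l\geq\max\{l_0,400\}$, so that
\[
\int_0^{l_0}h_1(s+5,t_1)\,ds>0.45,\qquad\int_0^{l_0}h_0(s,t_1)\,ds<0.05.
\]
Let $h$ be the even, $2L$-periodic function equal to $\max\{h_0(s,t_1),h_1(s+5,t_1)\}$ on $[0,L]$. Then
\begin{equation}\label{eq:hmean}
\frac1L\int_0^Lh\,ds>4+\frac{0.4}L>\nu:=4+\frac{0.3}L.
\end{equation}
Set $\eps:=0.1/L$ and $L':=L+13/L$, so that $L'>\sqrt{L^2+25}$. Fix $\beta>0$ so small that
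\begin{equation}\label{eq:beta}
\frac1{L'}\Bigl(\int_0^Le^{\beta(f_0+\eps)}\,ds+(L'-L)e^{9\beta}\Bigr)<e^{\beta\nu}.
\end{equation}
This is possible because both sides equal $1$ at $\beta=0$, where the derivative of the left-hand side is at most $4+\eps+65/L^2<\nu$. None of these choices depends on $m$.
\end{step}

\begin{step}[Lower bound for small amplitude]\label{step:lower}
Fix $m>1$. Let $U_0$ and $U_1$ solve \eqref{eq:1d} with data $e^{\alpha f_0}$ and $e^{\alpha(1-|s|)_+}$, where $\alpha>0$. The functions $v_i:=(U_i-1)/\alpha$ solve
\[
v_t=k(1+\alpha v)v_{ss}+\alpha v_s^2.
\]
As $\alpha\to0$ they remain bounded and, by stability for uniformly parabolic equations, converge locally uniformly to $h_i(s,kt)$.

By \eqref{eq:positive}, $S_t(e^{\alpha f})$ lies above $U_0(x_2,t)$ and above $U_1(|x-y|,t)$ for every $y\in\Lambda$. If $|x_2|\leq L$, then $\dist(x,\Lambda)\leq|x_2|+5$. Hence, uniformly on $\RR^2$,
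\[
S_{t_1/k}(e^{\alpha f})(x)\geq1+\alpha h(x_2)-o(\alpha).
\]
Compare with the solution of \eqref{eq:1d} that starts from the right-hand side. Its limit in \eqref{eq:limit} is $1+\frac\alpha L\int_0^Lh\,ds+o(\alpha)$, which exceeds $e^{\alpha\nu}$ for small $\alpha$, by \eqref{eq:hmean}. Thus, for all small $\alpha>0$,
\begin{equation}\label{eq:lower}
\inf S_t(e^{\alpha f})>e^{\alpha\nu}\quad\text{for large }t.
\end{equation}
\end{step}

\begin{step}[Time needed to fill the valleys]
Let $u(\cdot,t):=S_t(e^{k\beta f})$, and let $U$ solve \eqref{eq:1d} with datum $e^{k\beta(f_0+\eps)}$. Then $U$ is non-decreasing on $[0,L]$, and $e^{k\beta\eps}\leq U\leq e^{9k\beta}$. By Jensen's inequality, the average of $\rho=U^{1/k}$ is at least $e^{4\beta}$. So there is a first time $t_*>0$ with
\[
U(3,t_*)=e^{3k\beta/2}.
\]
Choose $\zeta$ on $[0,L]$ with $\zeta''=1-\frac L3\mathbf 1_{[0,3]}$ and $\zeta'(0)=\zeta'(L)=0$. For $0<t<t_*$,
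\[
\frac d{dt}\int_0^L\rho\zeta\,ds=\frac km\int_0^L\rho^m\zeta''\,ds\geq\frac{kL}m\bigl(e^{4m\beta}-e^{3m\beta/2}\bigr).
\]
Since $0<\rho\leq e^{9\beta}$, it follows that $t_*\leq Ce^{-4k\beta}$ for $m\geq2$, with $C$ independent of $m$. Put $M:=e^{7k\beta/4}$. We now choose $m_*\geq2$ so that, for all $m\geq m_*$,
\begin{equation}\label{eq:mstar}
4(2k+4)M^2t_*\leq1\quad\text{and}\quad e^{k\beta\eps}\geq2.
\end{equation}
\end{step}

\begin{step}[The bumps remain frozen]
The function $u$ is even and $2L$-periodic in $x_2$. Let $t'\in(0,t_*]$ be maximal such that $u\leq M$ for $|x_2|\leq3$ and $t\leq t'$. Apply Lemma \ref{lem:local} with $r=1/2$, and use \eqref{eq:mstar}. For $|x_2|\leq5/2$ and $t\leq t'$, we obtain
\begin{equation}\label{eq:frozen}
\begin{aligned}
u(x,t)&\leq e^{k\beta}+1\leq e^{3k\beta/2},\\
u(x,t)&\leq2\leq\inf U\qquad\text{if }\dist(x,\Lambda)\geq3/2.
\end{aligned}
\end{equation}
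On the strip $\Omega=\RR\times(2,2L-2)$ we have $f=f_0(x_2)$. By the second line of \eqref{eq:frozen}, Proposition \ref{prop:separated} applies on $\Omega\times(0,t')$ with $r=\eps/8$. It gives
\begin{equation}\label{eq:outer}
u(x,t)\leq U(x_2,t)\qquad\text{for }x\in\bar\Omega,\ t\leq t'.
\end{equation}
By \eqref{eq:frozen} and \eqref{eq:outer}, $u\leq e^{3k\beta/2}<M$ for $|x_2|\leq3$ and $t\leq t'$. Since $u$ is uniformly continuous, this forces $t'=t_*$.
\end{step}

\begin{step}[Upper bound for large amplitude]
Let $D(x):=\dist(x,\Lambda+(5,0))$. For $|x_2|\leq L$ we have $|x_2|\leq D(x)<L'$. Let $W$ be the even, $2L'$-periodic solution of \eqref{eq:1d} with
\[
W(s,0)=U(\min\{s,L\},t_*),\qquad0\leq s\leq L'.
\]
We claim that $u(x,t_*)\leq W(D(x),0)$. If $\dist(x,\Lambda)\geq3/2$, this holds because $u(x,t_*)\leq U(x_2,t_*)$, by \eqref{eq:frozen} and \eqref{eq:outer}. Otherwise $D(x)\geq7/2$, and \eqref{eq:frozen} gives
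\[
u(x,t_*)\leq e^{3k\beta/2}=W(3,0)\leq W(D(x),0).
\]

Since $W$ is non-decreasing on $[0,L']$, the function $W(D(x),t)$ is locally a minimum of finitely many solutions $W(|x-y|,t)$. It is therefore a supersolution, and \eqref{eq:positive} gives $u(x,t_*+t)\leq W(D(x),t)$. Conservation of $\int_0^LU^{1/k}\,ds$, together with \eqref{eq:limit} and \eqref{eq:beta}, now yields
\begin{equation}\label{eq:upper}
\sup S_t(e^{k\beta f})<e^{k\beta\nu}\quad\text{for large }t.
\end{equation}
\end{step}

Given $m\geq m_*$, choose $\alpha\in(0,k\beta)$ as in Step \ref{step:lower}. Set $G:=e^{\alpha(f-\nu)}$ and $q:=k\beta/\alpha$. The conclusion follows from \eqref{eq:lower}, \eqref{eq:upper}, and \eqref{eq:scaling}, provided that $\theta$ is close enough to $1$.
\end{proof}

\subsection{Rapidly oscillating data}\label{subsec:homog}
From now on we fix $m,d,G,\theta,q,T_0$ as in Proposition \ref{prop:cell}.

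\begin{lem}[One-sided homogenization]\label{lem:homog}
Let $F\geq0$ be bounded and uniformly continuous on $\RR^d\times\RR^d$. Set $F_N(x):=F(x,Nx)$, and let $g\in\sC$ and $t>0$.
\begin{enumerate}
\item If, for each $x$, either $F(x,\cdot)\geq g(x)$ or $F(x,\cdot)\geq g(x)\theta G$, then, pointwise, $\liminf_{N\to\infty}\uS_tF_N\geq\uS_tg$.
\item If, for each $x$, either $F(x,\cdot)\leq g(x)$ or $F(x,\cdot)\leq g(x)G^q$, then, pointwise, $\limsup_{N\to\infty}\oS_tF_N\leq\oS_tg$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\eta>0$. Let $u^N(\cdot,t):=\uS_tF_N$ and $t_N:=2T_0/(\eta N^2)$. We claim that $u^N(\cdot,t_N)\geq g-\eta$ for large $N$. Otherwise, along a sequence $N\to\infty$, there are points $x_N$ with $u^N(x_N,t_N)<g(x_N)-\eta$. The solutions
\[
(y,s)\mapsto u^N(x_N+y/N,\,s/N^2)
\]
have the bounded, equicontinuous data $F(x_N+y/N,Nx_N+y)$. By Corollary \ref{cor:equi}, a subsequence converges locally uniformly to a solution $w$. We may also assume that $g(x_N)\to\lambda\geq\eta$, that $G(Nx_N+\cdot)\to G(y_0+\cdot)$, and that the same alternative holds at every $x_N$. Then
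\[
w(\cdot,0)\geq\lambda\quad\text{or}\quad w(\cdot,0)\geq\lambda\theta G(y_0+\cdot).
\]
By \eqref{eq:positive}, \eqref{eq:scaling}, and Proposition \ref{prop:cell}, we have $w(\cdot,s)\geq\lambda$ for $s\geq T_0/\lambda$. This contradicts $w(0,2T_0/\eta)\leq\lambda-\eta$ and proves the claim.

With $u_\tau$ as in \eqref{eq:extremal}, the claim and \eqref{eq:shift} give $u^N(\cdot,t)\geq u_{-2\eta}(\cdot,t-t_N)$. Let $N\to\infty$ and then $\eta\to0$.

(2) Let $u^N(\cdot,t):=\oS_tF_N$. The same argument shows that $u^N(\cdot,t_N)\leq g+\eta$ for large $N$. Here $\lambda$ may vanish, so we compare $w$ with the solution whose datum is $\lambda+\eta/2$ or $(\lambda+\eta/2)G^q(y_0+\cdot)$. This gives $w(0,2T_0/\eta)\leq\lambda+\eta/2$, the required contradiction. Hence $u^N(\cdot,t)\leq u_{2\eta}(\cdot,t-t_N)$, and we conclude as before.
\end{proof}

\subsection{Construction of a datum with two solutions}\label{subsec:cascade}
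We construct two sequences of data that have the same uniform limit but whose solutions stay apart.

\begin{proof}[Proof of Theorem \ref{thm:large}]
\setcounter{step}{0}
\begin{step}[The stopped cascade]
Fix $z_*\in(0,1/3]$ with $3z_*\max G\leq1$. Set $\chi(s):=\min\{1,s_+\}$ and
\[
\Theta(z,y):=\min\bigl\{1,\ zG(y)+\chi(z/z_*-1)\bigr\},\qquad z\geq0.
\]
Thus $\Theta=zG$ for $z\leq z_*$, while $\Theta\geq zG$ for $z\leq3z_*$ and $\Theta=1$ for $z\geq2z_*$. Since $q>1$, we may choose $\sigma\in(0,z_*)$ with
\[
\sigma':=(\sigma/z_*)^q<\sigma.
\]
Let $z_0$ be continuous and compactly supported, with $0\leq z_0\leq z_0(0)=\sigma$, and let $g_0:=0$. For numbers $N_j$ to be chosen, define
\begin{align*}
z_{j+1}(x)&:=\Theta(z_j(x),N_jx),\\
g_{j+1}&:=\max\bigl\{g_j,\ \theta^{j+1}\chi(z_{j+1}/z_*-2)\bigr\},\\
A_j&:=\max\{g_j,\ \theta^jz_j\},\\
B_j&:=\max\bigl\{g_j,\ \theta^j\min\{1,z_j/z_*\}^q\bigr\}.
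\end{align*}
All these functions are continuous and vanish wherever $z_0$ does. The sequence $g_j$ increases to a function $g$. Each of $g$, $A_j$, and $B_j$ lies between $g_j$ and $\max\{g_j,\theta^j\}$. Hence $g$ is continuous and compactly supported, and
\begin{equation}\label{eq:samelimit}
A_j\to g\quad\text{and}\quad B_j\to g\quad\text{uniformly}.
\end{equation}
Once $z_i(x)\geq2z_*$, all later $z_j(x)$ equal $1$. Therefore, at each point,
\begin{equation}\label{eq:stopping}
z_j<2z_*\ \Longrightarrow\ g_j=0,\qquad z_j\geq3z_*\ \Longrightarrow\ g_j\geq\theta^j.
\end{equation}
\end{step}

\begin{step}[Verification of the alternatives]
Suppose that $N_0,\dots,N_{j-1}$ have been chosen. Let $z',g',A',B'$ be the functions of $(x,y)$ obtained from $z_{j+1},g_{j+1},A_{j+1},B_{j+1}$ on replacing $N_jx$ by $y$. They are bounded and uniformly continuous. Fix $x$.

If $A_j=g_j$, then $A'\geq A_j$. Otherwise $A_j=\theta^jz_j$, and $z_j<3z_*$ by \eqref{eq:stopping}. In that case
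\[
A'\geq\theta^{j+1}z_jG=A_j\theta G.
\]
So the pair $(A',A_j)$ satisfies the hypothesis of Lemma \ref{lem:homog} (1).

If $z_j\geq z_*$, then $B'\leq\max\{g_j,\theta^j\}=B_j$. Otherwise $g_j=0$ and $z'=z_jG$. Since $\chi(s-2)\leq\min\{1,s\}^q$ for $s\geq0$, we then have
\[
B'=\theta^{j+1}\min\{1,z_jG/z_*\}^q\leq B_jG^q.
\]
So the pair $(B',B_j)$ satisfies the hypothesis of Lemma \ref{lem:homog} (2).
\end{step}

\begin{step}[Choice of the scales]
We have $A_0(0)=\sigma>\sigma'=\sup B_0$. Hence there are $t,\delta>0$ with
\[
\uS_tA_0(0)\geq\sigma'+3\delta,\qquad\oS_tB_0(0)\leq\sigma'.
\]
By Lemma \ref{lem:homog}, we may choose the numbers $N_j$ successively so large that
\begin{align*}
\uS_tA_{j+1}(0)&\geq\uS_tA_j(0)-2^{-j-1}\delta,\\
\oS_tB_{j+1}(0)&\leq\oS_tB_j(0)+2^{-j-1}\delta.
\end{align*}
By \eqref{eq:samelimit} and \eqref{eq:semicont},
\[
\oS_tg(0)\geq\sigma'+2\delta>\sigma'+\delta\geq\uS_tg(0).
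\]
\end{step}
The minimal and maximal solutions with datum $g$ are therefore distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Dirichlet}]
For $A>0$, consider the Barenblatt function
\begin{equation}\label{eq:Barenblatt}
\cB(x,t):=\frac{\bigl(At^{2/(k+2)}-|x|^2\bigr)_+}{2(k+2)t},\qquad t>0.
\end{equation}
It solves \eqref{eq:P} away from its free boundary, where its one-sided derivatives obey $\cB_t=|D\cB|^2\neq0$. A test function touching from below at a free boundary point has $(\varphi_t,D\varphi)=\lambda(\cB_t,D\cB)$ with $0\leq\lambda\leq1$. Thus $\cB(x,t+1)$ is a supersolution.

For large $A$, Proposition \ref{prop:separated} shows that it dominates both solutions in Theorem \ref{thm:large}. Their supports are therefore bounded on bounded time intervals. A translation and a scaling \eqref{eq:scaling} place these supports inside $\Omega$ for $0\leq t\leq T$, and place a point where the solutions differ at time $T/2$.
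\end{proof}

\appendix
\section{Equivalence of the definitions of a viscosity solution}\label{sec:equiv}
Subsolutions are defined in \cite[\S 2]{PV} as in Definition \ref{defn:visc}. For a supersolution $v$, the test-function inequality is imposed there only where $v>0$. It is supplemented by the following condition, modeled on \cite{CV,BV}.

\begin{enumerate}
\item[($*$)] Let $w$ be a classical moving free-boundary subsolution. If $w(\cdot,t_1)$ has compact support and is strictly less than $v(\cdot,t_1)$ on that support, then $w\leq v$ at later times.
\end{enumerate}
Such a function $w\geq0$ is smooth up to its smooth free boundary and is a subsolution where it is positive. On the free boundary, $Dw\neq0$ and the normal speed is at most $|Dw|$. As everywhere in this article, all functions are taken to be bounded.

\begin{lem}[Equivalence of the supersolution conditions]
A bounded, continuous function $v\geq0$ on $\RR^d\times[0,\infty)$ is a supersolution in the preceding sense if and only if it is one in the sense of Definition \ref{defn:visc}.
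\end{lem}

\begin{proof}
No smooth function touches $w$ from above at a free boundary point. So $w$ is a subsolution in the sense of Definition \ref{defn:visc}, and Proposition \ref{prop:separated} shows that our supersolutions obey ($*$).

Conversely, suppose that ($*$) holds. Let $\varphi$ touch $v$ from below at an interior zero, which we translate to $(0,0)$. Write $p:=D\varphi(0,0)$ and $\tau:=\varphi_t(0,0)$, and assume that $\tau<|p|^2$. As $\lambda\downarrow0$,
\[
\lambda^{-1}v(\lambda x,-\lambda)\geq\langle p,x\rangle-\tau-o(1)
\]
locally uniformly in $x$. It suffices to find a translate $w$ of \eqref{eq:Barenblatt} such that $w(0,0)>0$ and $w(x,-1)<\langle p,x\rangle-\tau$ on the support of $w(\cdot,-1)$. Indeed, ($*$) applied to $\lambda w(x/\lambda,t/\lambda)$ then contradicts $v(0,0)=0$.

If $\tau<0$, take a small Barenblatt function centered at $x=0$. If $\tau\geq0$, then $p\neq0$, and we fix $\tau'\in(\tau,|p|^2)$. Choose $w(\cdot,-1)$ supported in a large ball in $\{\langle p,x\rangle\geq\tau'\}$, tangent to the boundary of this half-space at $\tau'p/|p|^2$, and with slope $|p|$ on its free boundary. By concavity, $w(x,-1)\leq\langle p,x\rangle-\tau'$ on the ball. As the radius tends to infinity, the speed of the free boundary tends to $|p|$ uniformly for $-1\leq t\leq0$. The origin is at distance $\tau'/|p|<|p|$ from the ball, so $w(0,0)>0$ when the radius is large.
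\end{proof}

\end{document}
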